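\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath, enumerate}
\usepackage[parfill]{parskip}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cof}{\operatorname{cof}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Short proofs of the equations of Cartan and Gauss in low Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $(\Sigma,g)$ be a smooth surface. Newell and Nguyen recently proved that Cartan's structural equations hold for orthonormal coframes of class $C^0\cap H^{\frac12}$, and that the Gauss equation holds for isometric embeddings of class $C^1\cap W^{1+\frac23,3}$ or $c^{1,\frac12}\cap BV^2$. We give short, elementary proofs of both theorems. The first follows from Taylor's formula for $e^{i\theta}$ and linear algebra. The two cases of the second follow together from one integration by parts, with no estimate or chain rule for distributional Jacobians. The same argument covers $W^{1+\frac23,p}$ for $3<p<\infty$, a case they left open.
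\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The curvature of a surface in $\R^3$ can be computed intrinsically, from a moving frame, or extrinsically, from the Hessian of a function whose graph is the surface. Newell -- Nguyen \cite{NN} showed that both computations remain valid with only a fraction of the derivatives that they appear to need. The purpose of this paper is to prove their two main theorems by simpler means.

We first fix notation in the smooth case. Let $\{\eta^j\}_{j=1}^2$ be a positively oriented orthonormal coframe on an open subset $U$ of a Riemannian surface $(\Sigma,g)$, with dual frame $\{e_j\}_{j=1}^2$. Its connection form
\begin{equation}\label{eq:omega}
\omega:=\iota_{e_2}d\eta^1-\iota_{e_1}d\eta^2
\end{equation}
is the only solution of Cartan's first structural equations
\begin{equation}\label{eq:cartan1}
d\eta^1=\eta^2\wedge\omega,\qquad d\eta^2=-\eta^1\wedge\omega,
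\end{equation}
and it determines the Gaussian curvature $K_g$ through the second structural equation
\begin{equation}\label{eq:cartan2}
d\omega=K_g\,dvol_g.
\end{equation}

Next let $U\subset\R^2$, and let $u=(\Psi,v):U\to\R^2\times\R$ be a $C^1$ isometric embedding, so that $Du^TDu=g$. We call $u$ \emph{graphical} if $\Psi$ is a $C^1$ diffeomorphism onto an open set $U'\subset\R^2$. We then write $\Phi:=\Psi^{-1}$ and $f:=v\circ\Phi$, so that $u(U)$ is the graph of $f$. For smooth $u$, the Gauss equation is
\begin{equation}\label{eq:gauss_smooth}
\det D^2f=K_g(\Phi)(1+|Df|^2)^2\quad\text{in }U'.
\end{equation}

The first theorem of Newell and Nguyen concerns rough coframes. The products appearing in it are defined by duality; see \S\ref{sec:products}.

\begin{theorem}[{\cite[Theorem 1.1]{NN}}]\label{thm:cartan}
Let $U$ be an oriented open subset of a smooth Riemannian surface $(\Sigma,g)$, and let $\{\eta^j\}_{j=1}^2\subset C^0\cap H^{\frac12}_{loc}(U;T^*\Sigma)$ be a positively oriented orthonormal coframe. Then the form $\omega$ given by \eqref{eq:omega} lies in $H^{-\frac12}_{loc}(U;T^*\Sigma)$, is the only solution of \eqref{eq:cartan1} in that space, and satisfies \eqref{eq:cartan2} as a distribution:
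\[
d\omega[\psi]=\omega[d\psi]=\int_UK_g\psi\,dvol_g\qquad\forall\psi\in C_c^\infty(U).
\]
\end{theorem}

For the second theorem we need the weak Hessian determinant of $f\in C^1(U')$, namely
\begin{equation}\label{eq:Det}
\Det D^2f[\psi]:=-\frac12\int_{U'}\cof D^2\psi:(Df\otimes Df)\,dy,\qquad\psi\in C_c^\infty(U').
\end{equation}
In other words, $\Det D^2f=(f_{y_1}f_{y_2})_{y_1y_2}-\frac12(f_{y_1}^2)_{y_2y_2}-\frac12(f_{y_2}^2)_{y_1y_1}$, which equals $\det D^2f$ when $f$ is smooth. This is one of the two equivalent definitions given in \cite{NN}, the other being the distributional Jacobian of $Df$ in the sense of Brezis -- Nguyen \cite{BN}.

\begin{theorem}[{\cite[Theorem 1.3]{NN}}]\label{thm:gauss}
Let $g$ be a smooth metric on a domain $U\subset\R^2$, and let $u\in C^1(U;\R^3)$ be a graphical isometric embedding of $(U,g)$. Assume that $u$ is of class
\begin{enumerate}[(i)]
\item $c^{1,\frac12}_{loc}\cap BV^2_{loc}$, or
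\item $C^1\cap W^{1+\frac23,3}_{loc}$.
\end{enumerate}
Then $f$ is of the same class on $U'$, and
\begin{equation}\label{eq:gauss}
\Det D^2f=K_g(\Phi)(1+|Df|^2)^2\quad\text{in }\mathcal D'(U').
\end{equation}
\end{theorem}

The two cases have separate proofs in \cite{NN}, where it is pointed out that the first class is not contained in the second. They do, however, share one easily checked property, and this property suffices.

\begin{theorem}\label{thm:cubic}
Let $g$ be a smooth metric on a domain $U\subset\R^2$, and let $u\in C^1(U;\R^3)$ be a graphical isometric embedding of $(U,g)$. Assume that, for every ball $B\subset\subset U$,
\begin{equation}\label{eq:cubic}
E_B(\epsilon):=\frac1{\epsilon^4}\int_B\int_{|h|<\epsilon}|Du(x-h)-Du(x)|^3\,dh\,dx\longrightarrow0\quad\text{as }\epsilon\searrow0.
\end{equation}
Then \eqref{eq:gauss} holds.
\end{theorem}

The introduction of \cite{NN} lists $W^{1+\frac23,p}$ with $p\neq3$ among the open cases. Theorem \ref{thm:cubic} settles part of this range.

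\begin{corollary}\label{cor:p}
Equation \eqref{eq:gauss} also holds for graphical $C^1$ isometric embeddings of smooth metrics that are of class $W^{1+\frac23,p}_{loc}$ with $3<p<\infty$, or of class $c^{1,\frac23}_{loc}$.
\end{corollary}

Let us describe the earlier work and what we take from it. In \cite{NN}, Theorem \ref{thm:cartan} is proved by writing the coframe as a rotation of a smooth one and mollifying the angle. The passage to the limit rests on the continuity of superposition operators in $H^{\frac12}$ \cite{BBM}. Theorem \ref{thm:gauss} is then deduced in three stages. The connection form is pulled back by the rough diffeomorphism $\Phi$; its differential is identified, using \cite{BN}, with the Jacobian of a nonlinear function of $Df$; and this nonlinearity is removed by a chain rule for distributional Jacobians. The chain rule comes from a fractional Jacobian estimate in case (ii), and from a cancellation lemma and the $BV$ chain rule in case (i).

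Our proof of Theorem \ref{thm:gauss} returns instead to the method of Conti -- De Lellis -- Sz\'ekelyhidi \cite{CDS}. They mollify the embedding and control the induced metric by the quadratic commutator estimate of Constantin -- E -- Titi \cite{CET}. Pakzad \cite{P} carried this method over to graphs, and, as noted in \cite{NN}, his computations give \eqref{eq:gauss}. Both \cite{CDS} and \cite{P} assume $u\in C^{1,\alpha}$ with $\alpha>\frac23$, which covers neither case of Theorem \ref{thm:gauss}. For the flat metric, Li -- Pakzad -- Schikorra \cite{LPS} used $L^p$ commutator estimates to prove developability in $W^{1+\frac23,3}$, and they conjectured that their approach extends to gradients in the little Besov space $b^{2/3}_{3,\infty}$. Condition \eqref{eq:cubic} is an averaged form of that regularity. Cubic conditions of this kind are familiar from energy conservation for the Euler equations; see Duchon -- Robert \cite{DR} and Cheskidov -- Constantin -- Friedlander -- Shvydkoy \cite{CCFS}.

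We now outline the proofs. For Theorem \ref{thm:cartan} we keep the rotation angle $\theta$ of \cite{NN}, but we need it only near a point, where it is an arcsine, and we do not approximate the coframe. The only analytic step is the identity $d(e^{i\theta})=ie^{i\theta}d\theta$. Identities of this type belong to the theory of circle-valued maps \cite{BBM,BM}; we verify it directly from Taylor's formula. One algebraic identity then gives both the uniqueness of $\omega$ and formula \eqref{eq:omega}.

For Theorem \ref{thm:cubic} we apply the equations of Gauss and Cartan only to smooth objects. The mollified surface satisfies \eqref{eq:gauss_smooth}, and the left-hand side converges because \eqref{eq:Det} involves only first derivatives of $f$. By \eqref{eq:cartan2}, the error on the right-hand side is a difference of two connection forms paired with the differential of a test function. The first factor is quadratic in the increments of $Du$ and the second is linear, so the error is at most $C(\epsilon+E_B(\epsilon))$. Thus neither Theorem \ref{thm:cartan} nor any of the three stages above is needed.

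In \S\ref{sec:prelims} we define the function spaces and products. We prove Theorem \ref{thm:cartan} in \S\ref{sec:cartan}, and Theorems \ref{thm:gauss} and \ref{thm:cubic} and Corollary \ref{cor:p} in \S\ref{sec:gauss}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelims}

All our statements are local, so we give the definitions on an open set $U\subset\R^2$. Vector fields and forms on a surface are treated through their coefficients in smooth charts.

\subsection{Function spaces}

Let $0<s<1$ and $1\le p<\infty$. A function $a\in L^p_{loc}(U)$ belongs to $W^{s,p}_{loc}(U)$ if
\[
[a]_{W^{s,p}(V)}^p:=\int_V\int_V\frac{|a(x)-a(x')|^p}{|x-x'|^{2+sp}}\,dx\,dx'<\infty\qquad\forall V\subset\subset U.
\]
We write $H^{\frac12}=W^{\frac12,2}$. On $\R^2$, the space $H^{\frac12}$ and its dual $H^{-\frac12}$ have the usual squared norms $\int(1+|\xi|)^{\pm1}|\mathcal Fa(\xi)|^2d\xi$, where $\mathcal F$ is the unitary Fourier transform.

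A function $a$ belongs to $c^{0,\alpha}_{loc}(U)$ if $|a(x-h)-a(x)|=o(|h|^\alpha)$ as $h\to0$, locally uniformly in $x$. Equivalently, $a$ is locally a $C^{0,\alpha}$ limit of smooth functions (see, e.g., \cite{DP}). A function $a\in L^1_{loc}(U)$ belongs to $BV_{loc}(U)$ if $Da$ is a Radon measure. A $C^1$ map is of class $W^{1+s,p}_{loc}$, $c^{1,\alpha}_{loc}$ or $BV^2_{loc}$ if its gradient is of class $W^{s,p}_{loc}$, $c^{0,\alpha}_{loc}$ or $BV_{loc}$, respectively.

We fix a standard mollifier $\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)\ge0$ supported in $\{|h|<\epsilon\}$, and write $a_\epsilon:=a*\rho_\epsilon$. If $a\in BV_{loc}(U)$ and $B\subset\subset U$, then for small $h$ and $\epsilon$ we have the standard bounds
\begin{equation}\label{eq:BV}
\int_B|Da_\epsilon|\,dx\le C,\qquad\int_B|a(x-h)-a(x)|\,dx\le C|h|.
\end{equation}

\subsection{Products}\label{sec:products}

Let $\A:=C^0\cap H^{\frac12}_{loc}(U)$. It is immediate from the seminorm that $\A$ is stable under composition with smooth functions. It is also an algebra, since
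\[
[ab]_{H^{1/2}(V)}\le\|a\|_{L^\infty(V)}[b]_{H^{1/2}(V)}+\|b\|_{L^\infty(V)}[a]_{H^{1/2}(V)}.
\]
Give the compactly supported $\phi\in\A$ the norm $\|\phi\|_{L^\infty}+\|\phi\|_{H^{1/2}(\R^2)}$. Let $\A'$ be the space of linear functionals on these functions that are bounded when the support is confined to any fixed compact set. Since $\phi_\epsilon\to\phi$ in this norm, an element of $\A'$ is determined by its values on $C_c^\infty(U)$. Hence
\[
H^{-\frac12}_{loc}(U)\subset\A'\subset\mathcal D'(U).
\]
The rule $(aT)[\phi]:=T[a\phi]$ makes $\A'$ a module over $\A$; in particular $a(bT)=(ab)T$.

Wedge and interior products in which one factor has coefficients in $\A$ and the other in $\A'$ are defined by the usual coordinate formulas. This gives a meaning to \eqref{eq:omega} and \eqref{eq:cartan1}. These products are continuous in each factor and classical for smooth factors, so they are the products used in \cite{NN}.

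\section{Cartan's equations: Proof of Theorem \ref{thm:cartan}}\label{sec:cartan}

We begin with the derivative of a rough rotation.

\begin{lemma}\label{lem:exp}
If $\theta\in\A$ is real-valued and $z:=e^{i\theta}$, then $dz=iz\,d\theta$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(U)$. After multiplying $\theta$ by a cutoff equal to $1$ near $\operatorname{supp}\psi$, we may assume that $\theta\in C_c^0\cap H^{\frac12}(\R^2)$. Let $\Delta_t$ denote the increment with step $t>0$ in the variable $x_j$. Taylor's formula gives $|\Delta_tz-iz\Delta_t\theta|\le\frac12|\Delta_t\theta|^2$, and so
\begin{equation}\label{eq:taylor}
\Big|\int\psi\,\frac{\Delta_tz}{t}\,dx-i\int\psi z\,\frac{\Delta_t\theta}{t}\,dx\Big|\le\frac{\|\psi\|_{L^\infty}}{2t}\|\Delta_t\theta\|_{L^2}^2.
\end{equation}
The operator $\Delta_t/t$ has Fourier symbol $m_t(\xi)=(e^{it\xi_j}-1)/t$. We have $|m_t|\le|\xi|$, $t|m_t|^2\le2|\xi|$, and $m_t\to i\xi_j$ pointwise as $t\searrow0$. Since $\int|\xi||\mathcal F\theta|^2d\xi<\infty$, dominated convergence yields
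\[
\frac1t\|\Delta_t\theta\|_{L^2}^2=\int t|m_t|^2|\mathcal F\theta|^2\,d\xi\to0,\qquad\frac{\Delta_t\theta}{t}\to\partial_j\theta\quad\text{in }H^{-\frac12}(\R^2).
\]
As $\psi z\in H^{\frac12}(\R^2)$, letting $t\searrow0$ in \eqref{eq:taylor} gives $\partial_jz[\psi]=i\,\partial_j\theta[z\psi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
Since $\A'$ is an $\A$-module, every $1$-form $\beta$ with coefficients in $\A'$ satisfies
\[
\sum_{j=1}^2\iota_{e_j}(\eta^j\wedge\beta)=\sum_{j=1}^2\big(\beta-\beta(e_j)\eta^j\big)=\beta.
\]
If $\beta$ solves \eqref{eq:cartan1} on some open set, the left-hand side equals $\iota_{e_2}d\eta^1-\iota_{e_1}d\eta^2$, so $\beta=\omega$ there. This proves uniqueness. It also reduces the theorem to finding, near each $x_0\in U$, some $H^{-\frac12}_{loc}$ solution of \eqref{eq:cartan1} and \eqref{eq:cartan2}.

Set $\eta:=\eta^1+i\eta^2$, so that \eqref{eq:cartan1} reads $d\eta=i\omega\wedge\eta$. Near $x_0$, take a smooth positively oriented orthonormal coframe $\hat\eta=\hat\eta^1+i\hat\eta^2$ that agrees with $\eta$ at $x_0$. Let $\{\hat e_j\}$ be its dual frame and $\hat\omega$ its connection form. The two coframes differ by a rotation, so $\eta=z\hat\eta$, where $z=\eta(\hat e_1)$ has real and imaginary parts in $\A$, $|z|=1$ and $z(x_0)=1$. By continuity, $\operatorname{Re}z>0$ on a neighbourhood of $x_0$. There $z=e^{i\theta}$ with $\theta:=\arcsin(\operatorname{Im}z)\in\A$, and Lemma \ref{lem:exp} gives
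\[
d\eta=dz\wedge\hat\eta+z\,d\hat\eta=i(d\theta+\hat\omega)\wedge\eta.
\]
Thus $\beta:=\hat\omega+d\theta\in H^{-\frac12}_{loc}$ solves \eqref{eq:cartan1}, and $d\beta=d\hat\omega=K_g\,dvol_g$.
\end{proof}

\section{Gauss's equation: Proof of Theorems \ref{thm:gauss} and \ref{thm:cubic}}\label{sec:gauss}

Throughout this section, $u=(\Psi,v)$ is a graphical $C^1$ isometric embedding of the smooth metric $g$, and $B\subset\subset U$ is a ball. The parameter $\epsilon\in(0,1)$ is small. Constants $C$ depend neither on $\epsilon$ nor on the point of $B$. By the chain rule,
\begin{equation}\label{eq:slope}
Df\circ\Psi=Dv\,(D\Psi)^{-1}=:Q(Du),
\end{equation}
where $Q$ is a smooth function on the open set of $3\times2$ matrices whose upper $2\times2$ block is invertible. With $q:=Q(Du)$ we have $g=D\Psi^T(I+q\otimes q)D\Psi$, and hence
\begin{equation}\label{eq:area}
dvol_g=(1+|q|^2)^{\frac12}|\det D\Psi|\,dx.
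\end{equation}

\subsection{The metric of the mollified embedding}

Let $u_\epsilon=(\Psi_\epsilon,v_\epsilon)$ be the mollification of $u$, and let $g^\epsilon:=Du_\epsilon^TDu_\epsilon$. Then $u_\epsilon\to u$ in $C^1(\overline B)$, so $g^\epsilon\to g$ uniformly on $\overline B$. Define
\[
\lambda_\epsilon(x):=\Big(1+\frac1{\epsilon^5}\int_{|h|<\epsilon}|Du(x-h)-Du(x)|^3\,dh\Big)^{\frac13},
\]
so that
\begin{equation}\label{eq:lambda}
\epsilon\int_B\lambda_\epsilon^3\,dx=\epsilon|B|+E_B(\epsilon).
\end{equation}
The following lemma is a pointwise form of the commutator estimate of \cite{CET,CDS}.

\begin{lemma}\label{lem:metric}
At every point of $B$,
\[
|D^2u_\epsilon|\le C\lambda_\epsilon,\qquad|g^\epsilon-g|+|D(g^\epsilon-g)|\le C\epsilon\lambda_\epsilon^2.
\]
\end{lemma}

\begin{proof}
Fix $x\in B$ and put $R(h):=Du(x-h)-Du_\epsilon(x)$. For $k=1,2$, H\"older's inequality bounds the mean of $|Du(x-h)-Du(x)|^k$ over $\{|h|<\epsilon\}$ by $C(\epsilon\lambda_\epsilon)^k$. In particular $|Du_\epsilon(x)-Du(x)|\le C\epsilon\lambda_\epsilon$, so the mean of $|R|^k$ is also at most $C(\epsilon\lambda_\epsilon)^k$.

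Using $Du^TDu=g$, $\int\rho_\epsilon=1$ and $\int\partial_j\rho_\epsilon=0$, and expanding the right-hand sides, we find that at the point $x$
\begin{align*}
\partial_jDu_\epsilon&=\int R\,\partial_j\rho_\epsilon\,dh,\\
g*\rho_\epsilon-g^\epsilon&=\int R^TR\,\rho_\epsilon\,dh,\\
\partial_j(g*\rho_\epsilon-g^\epsilon)&=\int R^TR\,\partial_j\rho_\epsilon\,dh.
\end{align*}
Since $|\rho_\epsilon|\le C\epsilon^{-2}$ and $|D\rho_\epsilon|\le C\epsilon^{-3}$, these are bounded by $C\lambda_\epsilon$, $C\epsilon^2\lambda_\epsilon^2$ and $C\epsilon\lambda_\epsilon^2$, respectively. Finally, $g$ is smooth, so $\|g*\rho_\epsilon-g\|_{C^1(\overline B)}\le C\epsilon\le C\epsilon\lambda_\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubic}}

\begin{proof}
Fix $x_0\in U$. Choose a ball $B\subset\subset U$ centred at $x_0$ such that, in the operator norm,
\[
\|D\Psi-D\Psi(x_0)\|\le\tfrac12\|D\Psi(x_0)^{-1}\|^{-1}
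\]
on a neighbourhood of $\overline B$. For small $\epsilon$, the average $D\Psi_\epsilon$ obeys the same bound on the convex set $B$, so $\Psi_\epsilon$ is a diffeomorphism of $B$ onto its image. Thus $u_\epsilon$ is a smooth graphical isometric embedding of $(B,g^\epsilon)$. Let $f^\epsilon:\Psi_\epsilon(B)\to\R$ be its graph function, and put $q^\epsilon:=Df^\epsilon\circ\Psi_\epsilon=Q(Du_\epsilon)$.

By a partition of unity, it suffices to test \eqref{eq:gauss} with $\psi\in C_c^\infty(\Psi(B))$. The compact sets $\Psi(\partial B)$ and $\operatorname{supp}\psi$ are disjoint, so $\psi\circ\Psi_\epsilon$ vanishes near $\partial B$ for small $\epsilon$. Hence $\psi$ restricts to a test function on $\Psi_\epsilon(B)$. We compute the limit of
\[
I_\epsilon:=\int_{\Psi_\epsilon(B)}\psi\det D^2f^\epsilon\,dy
\]
in two ways.

\medskip
\noindent\underline{Step 1.} Apply \eqref{eq:Det} to $f^\epsilon$ and substitute $y=\Psi_\epsilon(x)$ to get
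\[
I_\epsilon=-\frac12\int_B(\cof D^2\psi)(\Psi_\epsilon):(q^\epsilon\otimes q^\epsilon)\,|\det D\Psi_\epsilon|\,dx.
\]
Since $u_\epsilon\to u$ in $C^1(\overline B)$, the integrand converges uniformly to the corresponding expression for $u$. Substituting $y=\Psi(x)$ in the limit, we obtain $I_\epsilon\to\Det D^2f[\psi]$.

\medskip
\noindent\underline{Step 2.} Applying \eqref{eq:gauss_smooth} and \eqref{eq:area} to the smooth embedding $u_\epsilon$ gives
\[
I_\epsilon=\int_B\phi^\epsilon K_{g^\epsilon}\,dvol_{g^\epsilon},\qquad\phi^\epsilon:=\psi(\Psi_\epsilon)(1+|q^\epsilon|^2)^{\frac32}\in C_c^\infty(B).
\]
For a smooth metric $\gamma$ on $B$, let $\omega_\gamma$ be the connection form of the coframe obtained from $dx^1,dx^2$ by the Gram--Schmidt process. The smooth equation \eqref{eq:cartan2}, for $g^\epsilon$ and for $g$, and Stokes' theorem give
\begin{equation}\label{eq:parts}
I_\epsilon-\int_B\phi^\epsilon K_g\,dvol_g=\int_B\phi^\epsilon\,d(\omega_{g^\epsilon}-\omega_g)=\int_B(\omega_{g^\epsilon}-\omega_g)\wedge d\phi^\epsilon.
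\end{equation}

The coefficients of the Gram--Schmidt coframe and of its dual frame are smooth functions of the positive definite matrix $\gamma$. So \eqref{eq:omega} has the form $\omega_\gamma=L(\gamma)D\gamma$, where the linear map $L(\gamma)$ depends smoothly on $\gamma$. Therefore
\[
\omega_{g^\epsilon}-\omega_g=L(g^\epsilon)D(g^\epsilon-g)+\big(L(g^\epsilon)-L(g)\big)Dg.
\]
By uniform convergence, $g^\epsilon$ and $Du_\epsilon$ take values in fixed compact subsets of the domains of $L$ and $Q$. Lemma \ref{lem:metric} now gives
\[
|\omega_{g^\epsilon}-\omega_g|\le C\epsilon\lambda_\epsilon^2,\qquad|d\phi^\epsilon|\le C(1+|D^2u_\epsilon|)\le C\lambda_\epsilon.
\]
By \eqref{eq:lambda}, the right-hand side of \eqref{eq:parts} is at most $C(\epsilon+E_B(\epsilon))$ in absolute value, and this tends to zero by \eqref{eq:cubic}. Since $\phi^\epsilon$ converges uniformly, we conclude from \eqref{eq:area} that
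\[
\lim_{\epsilon\searrow0}I_\epsilon=\int_B\psi(\Psi)(1+|q|^2)^{\frac32}K_g\,dvol_g=\int_{U'}\psi\,K_g(\Phi)(1+|Df|^2)^2\,dy.
\]
Together with Step 1, this proves \eqref{eq:gauss}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss} and Corollary \ref{cor:p}}

We abbreviate $\delta_h(x):=|Du(x-h)-Du(x)|$.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We first verify \eqref{eq:cubic}. In case (i), the little H\"older condition and \eqref{eq:BV} give
\[
\int_B\delta_h^3\,dx\le\Big(\sup_B\delta_h^2\Big)\int_B\delta_h\,dx=o(|h|)\cdot O(|h|),
\]
and we integrate over $\{|h|<\epsilon\}$. In case (ii),
\[
E_B(\epsilon)\le\int_B\int_{|h|<\epsilon}\frac{\delta_h(x)^3}{|h|^4}\,dh\,dx\to0
\]
by dominated convergence, the integrand being that of the $W^{\frac23,3}$ seminorm of $Du$. In both cases, Theorem \ref{thm:cubic} gives \eqref{eq:gauss}.

It remains to check the regularity of $f$, which is clearly $C^1$. By \eqref{eq:slope}, $Df=Q(Du)\circ\Phi$. The function $Q$ is Lipschitz on the compact set $Du(\overline B)$, so
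\[
|Df(y)-Df(y')|\le C|Du(\Phi(y))-Du(\Phi(y'))|\qquad\forall y,y'\in\Psi(B).
\]
As $\Phi$ is bi-Lipschitz on $\Psi(B)$, the $c^{0,\frac12}$ condition passes from $Du$ to $Df$. So does finiteness of the $W^{\frac23,3}$ seminorm, by a change of variables. In case (i), moreover, the $C^1$ maps $Q(Du_\epsilon)\circ\Phi$ converge uniformly to $Df$ on $\Psi(B)$. Their gradients have $L^1$ norm at most $C\int_B|D^2u_\epsilon|\,dx$, which is bounded by \eqref{eq:BV}. Hence $Df\in BV(\Psi(B))$. Since the open sets $\Psi(B)$ cover $U'$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p}]
If $Du\in W^{\frac23,p}_{loc}$, then, as in case (ii) above, the mean of $\delta_h(x)^p$ over $B\times\{|h|<\epsilon\}$ is $o(\epsilon^{\frac{2p}3})$. By H\"older's inequality the mean of $\delta_h(x)^3$ is $o(\epsilon^2)$, which is \eqref{eq:cubic}. If $Du\in c^{0,\frac23}_{loc}$, then $\delta_h^3=o(|h|^2)$ uniformly on $B$, and \eqref{eq:cubic} holds again. In either case Theorem \ref{thm:cubic} applies.
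\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{$H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg--Landau equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{99} (2004), 1--115.

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Sobolev Maps to the Circle}, Birkh\"auser, 2021.

\bibitem{BN} H. Brezis and H.-M. Nguyen, \emph{The Jacobian determinant revisited}, Invent. Math. \textbf{185} (2011), 17--54.

\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, \emph{Energy conservation and Onsager's conjecture for the Euler equations}, Nonlinearity \textbf{21} (2008), 1233--1252.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in Nonlinear Partial Differential Equations, Abel Symp. \textbf{7}, Springer, 2012, 83--116.

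\bibitem{DP} C. De Lellis and M. R. Pakzad, \emph{The geometry of $C^{1,\alpha}$ flat isometric immersions}, arXiv:2001.11000.

\bibitem{DR} J. Duchon and R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity \textbf{13} (2000), 249--255.

\bibitem{LPS} S. Li, M. R. Pakzad and A. Schikorra, \emph{Fractional Sobolev isometric immersions of planar domains}, arXiv:2103.01723.

\bibitem{NN} I. Newell and L. Nguyen, \emph{Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity}, arXiv:2607.02412.

\bibitem{P} M. R. Pakzad, \emph{Convexity of weakly regular surfaces of distributional nonnegative intrinsic curvature}, arXiv:2206.09224.

\end{thebibliography}

\end{document}
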